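# A short proof of the Drinfeld isomorphism for all quantum affine algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the Drinfeld realization of a quantum affine algebra, twisted or untwisted, is isomorphic to its Drinfeld–Jimbo presentation. Starting from the known homomorphism between them, we construct its inverse. The affine Chevalley generator is found in a finite-dimensional adjoint module. The Serre relations that are not linear in this generator follow from Newton's identities.

## 1. Introduction

### Known results

Drinfeld [Dr] stated that the Drinfeld–Jimbo algebra $\mathbf U$ of affine type is isomorphic to an algebra $U^{Dr}$ given by loop generators. Beck [B] constructed a homomorphism $\psi:U^{Dr}\to\mathbf U$ in the untwisted case and argued for its injectivity by specializing at $q=1$. Damiani [Da1] constructed $\psi$ in all types, proved it surjective, and noted that the specialization argument needed to be completed.

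She proved injectivity in all types in [Da2], which remains the reference for the complete proof (see [JJ]). That proof has four stages:

1. a reduction to part of the positive subalgebra, using affine PBW bases and the Levendorskii–Soibelman formula;
2. a passage to integral forms and to $q=1$;
3. a type-by-type simplification of the relations of the resulting Lie algebra;
4. the construction, relation by relation, of a module structure that bounds its root multiplicities.

Jing [J] and Jing–Zhang [JZ] follow Drinfeld in writing the inverse image of $E_0$ as an explicit iterated $q$-commutator. Their verification of the relations rests on $q$-bracket computations that depend on the type. The introduction of [Da1] discusses what the earlier papers in this line leave unchecked.

### What is new

We give a new proof of the main theorem of [Da2], for all affine types. Like [Da2], we take from [Da1] the existence of $\psi$, which says that Drinfeld's relations *hold* in $\mathbf U$. We prove that they *suffice*.

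Our other inputs are the textbook facts listed in §2. The argument uses no result of [Da2], no PBW basis, no integral form, no classical limit of an algebra, and no explicit formula for $E_0$. It also reproves surjectivity. Among the relations involving only the $X^+$'s or only the $X^-$'s, it needs just finitely many. In particular, the twisted Drinfeld–Serre relations never appear.

The main point is the following. A Serre element commutes with all negative Chevalley generators, and hence with the negative half of the Heisenberg subalgebra. Newton's identities then force it to vanish.

Some ideas are borrowed. The plan of constructing an inverse is that of [Dr, J]. Weyl group symmetry is used at $q=1$ in [Da2, §8]. Building a quantum group from a Levi subalgebra and two of its modules is the viewpoint of [M]. That Heisenberg generators act as power sums is well known; compare [Da1, §9].

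## 2. Setting and statement

The ground field is $\mathbb C(q)$, and our conventions are those of [Da1, Da2]. Write $[x,y]_c=xy-cyx$ and $[m]_v=(v^m-v^{-m})/(v-v^{-1})$.

### Root data

Let $(a_{ij})_{i,j\in I}$ be an affine Cartan matrix of type $X_N^{(\kappa)}$, with $I=\{0\}\sqcup I_0$. Let $\mathfrak g_0$ be the simple Lie algebra with nodes $I_0$, and let $Q_0$ be its root lattice. We have $(\alpha_i,\alpha_j)=d_ia_{ij}$ with $\min_{i\in I_0}d_i=1$, and we put $q_i=q^{d_i}$. The null root is $\delta=\alpha_0+\theta$. The element $\theta$ and the integers $\tilde d_i$ $(i\in I_0)$ are as follows.

| Type | $\theta$ | $\tilde d_i$ |
|---|---|---|
| untwisted | the highest root | $1$ |
| $A_{2n}^{(2)}$ | twice the highest short root | $1$ |
| other twisted types | the highest short root | $d_i\in\{1,\kappa\}$ |

The set $J=\{i\in I_0:\tilde d_i=1\}$ is nonempty and connected. In type $A_{2n}^{(2)}$, the unique node with $d_i=1$ is called *special*.

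For $i,j\in I_0$ and $r\ne0$, put $\tilde r=r/\max(\tilde d_i,\tilde d_j)$ and

$$
b_{ijr}=\begin{cases}
0&\text{if }\tilde r\notin\mathbb Z,\\
[2r]_q\,(q^{2r}+(-1)^{r-1}+q^{-2r})/r&\text{if }i=j\text{ is special},\\
[\tilde r a_{ij}]_{q_i}/\tilde r&\text{otherwise.}
\end{cases}
$$

These numbers have the following property.

**(B)** *For $r\neq0$, the matrix $(b_{ijr})$ indexed by $\{i\in I_0:\tilde d_i\mid r\}$ is invertible, and its $(i,j)$ entry is nonzero when $a_{ij}\ne0$.*

Indeed, at $q=1$ the number $d_ib_{ijr}$ equals $(\alpha_i,\alpha_j)$, except that one diagonal entry may be $6$ instead of $2$. This matrix is positive definite.

### The Drinfeld–Jimbo algebra

The algebra $\mathbf U$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$. The $K_i$ commute, and

$$
K_iE_jK_i^{-1}=q_i^{a_{ij}}E_j,\qquad K_iF_jK_i^{-1}=q_i^{-a_{ij}}F_j,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}.
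$$

For $i\neq j$, put $m=-a_{ij}$ and let $L,R$ be left and right multiplication by $E_i$. By the $q$-binomial theorem, the Serre relation can be written as

$$
\prod_{u=0}^{m}\bigl(L-q_i^{m-2u}R\bigr)(E_j)=0. \tag{1}
$$

The same relations are imposed on the $F_i$. Let $\mathbf U^+,\mathbf U^0,\mathbf U^-$ be generated by the $E_i$, the $K_i^{\pm1}$ and the $F_i$, respectively. We use three standard facts.

**(F1)** Multiplication $\mathbf U^\mp\otimes\mathbf U^0\otimes\mathbf U^\pm\to\mathbf U$ is bijective. Here $\mathbf U^\pm$ are presented by the Serre relations, and $\mathbf U^0$ is the Laurent polynomial ring in the $K_i$ [L, §3.2, §33.1]. In particular, $U_q(\mathfrak g_0)[C^{\pm1}]$ embeds in $\mathbf U$, with $C\mapsto K_\delta$.

**(F2)** The space $U_q^+(\mathfrak g_0)/\sum_i U_q^+(\mathfrak g_0)E_i^3$ is finite-dimensional, and likewise for the $F_i$. If a nonzero finite-dimensional $U_q(\mathfrak g_0)$-module of type 1 has its weights in $Q_0$, then its set of weights is Weyl invariant and contains $0$ [Ja, Ch. 5].

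**(F3)** Lusztig's skew derivations $r_i,r_i':\mathbf U^+\to\mathbf U^+$ satisfy

$$
[x,F_i]=\frac{r_i(x)K_i-K_i^{-1}r_i'(x)}{q_i-q_i^{-1}},\qquad r_ir_j'=r_j'r_i .
$$

The first formula is [L, 3.1.6]. The second follows from their definition [L, 1.2.13] by coassociativity.

### The loop generators

Let $U$ be the algebra with generators $C^{\pm1},k_i^{\pm1},X^\pm_{i,r},H_{i,s}$, where $i\in I_0$, $r,s\in\tilde d_i\mathbb Z$ and $s\ne0$, subject to (R1)–(R6) below. Set $X^\pm_{i,r}=H_{i,r}=0$ when $\tilde d_i\nmid r$. Define $\tilde H^\pm_{i,r}$ by

$$
\sum_{r\in\mathbb Z}\tilde H^\pm_{i,\pm r}u^r=\exp\Bigl(\pm(q_i-q_i^{-1})\sum_{r>0}H_{i,\pm r}u^r\Bigr).
$$

**(R1)** $C$ is central, the $k_i$ commute with each other and with the $H_{j,s}$, and $k_iX^\pm_{j,r}k_i^{-1}=q_i^{\pm a_{ij}}X^\pm_{j,r}$.

**(R2)** $[H_{i,r},H_{j,s}]=\delta_{r+s,0}\,b_{ijr}\dfrac{C^r-C^{-r}}{q_j-q_j^{-1}}$.

**(R3)** $[H_{i,r},X^\pm_{j,s}]=\pm b_{ijr}\,C^{(r\mp|r|)/2}X^\pm_{j,r+s}$.

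**(R4)** $[X^+_{i,r},X^-_{j,s}]=\delta_{ij}\dfrac{C^{-s}k_i\tilde H^+_{i,r+s}-C^{-r}k_i^{-1}\tilde H^-_{i,r+s}}{q_i-q_i^{-1}}$ for $\tilde d_i\mid r$ and $\tilde d_j\mid s$.

**(R5)** The elements $e_i:=X^+_{i,0}$ satisfy the Serre relations of $\mathfrak g_0$, and so do the elements $f_i:=X^-_{i,0}$.

**(R6)** $\bigl[[X^\pm_{i,\pm\varepsilon},X^\pm_{i,0}]_{q_i^{2\varepsilon}},X^\pm_{i,0}\bigr]_{q_i^{4\varepsilon}}=0$ for $i\in J$ and $\varepsilon\in\{1,-1\}$.

The Drinfeld realization $U^{Dr}$ is a quotient of $U$. Indeed, (R1)–(R5) are among its relations, and so is (R6) at a special node. At any other node of $J$, the inner bracket in (R6) already vanishes in $U^{Dr}$. The full list of relations is in [Da1]; for the twisted types see also [JJ, §1.1]. By [Da1], the reduced list recalled in [Da2, Definition 3.1] defines the same algebra.

The algebra $U$ is graded by $\deg X^\pm_{i,r}=r\delta\pm\alpha_i$, $\deg H_{i,r}=r\delta$ and $\deg k_i=\deg C=0$. An element of degree $r\delta+\mu$ with $\mu\in Q_0$ is said to have *weight* $\mu$.

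Both $U$ and $\mathbf U$ have a $\mathbb C$-linear anti-involution $\Omega$. It inverts $q,C,k_i,K_i$, and

$$
\Omega(X^\pm_{i,r})=X^\mp_{i,-r},\qquad \Omega(H_{i,r})=H_{i,-r},\qquad \Omega(E_i)=F_i.
$$

We abbreviate

$$
Y_{i,r}=C^rX^-_{i,r}k_i^{-1}.
$$

### The homomorphism

By [Da1, §12], there is a homomorphism $\psi:U^{Dr}\to\mathbf U$ with

$$
C\mapsto K_\delta,\quad k_i\mapsto K_i,\quad
X^+_{i,\tilde d_ir}\mapsto o(i)^rT_{\lambda_i}^{-r}(E_i),\quad
X^-_{i,\tilde d_ir}\mapsto o(i)^rT_{\lambda_i}^{r}(F_i).
$$

Here the $o(i)$ are suitable signs and the $T_w$ are Lusztig's automorphisms. The translation $\lambda_i$ acts by $\lambda_i(\alpha_j)=\alpha_j-\delta_{ij}\tilde d_i\delta$ for $j\in I_0$.

We also write $\psi$ for the composite $U\to U^{Dr}\to\mathbf U$. It preserves degrees and sends $e_i,f_i$ to $E_i,F_i$. It commutes with $\Omega$, because the $T_w$ do. The only other property we need is

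$$
\psi(Y_{j,1})\in\mathbf U^+\qquad(j\in J). \tag{2}
$$

To see this, put $w=\lambda_js_j$. Since $w(\alpha_j)=\delta-\alpha_j>0$, we have $T_{\lambda_j}=T_wT_{s_j}$ and $T_w(E_j)\in\mathbf U^+$ [L, 40.1.2]. Now $T_{s_j}(F_j)=-K_j^{-1}E_j$ gives $\psi(Y_{j,1})=\pm K_jT_w(E_j)K_j^{-1}$.

**Theorem.** *In every affine type, $\psi:U\to\mathbf U$ is an isomorphism. Consequently $U=U^{Dr}$, and $\psi:U^{Dr}\to\mathbf U$ is an isomorphism.*

## 3. The affine Chevalley generator

For $i\in I_0$, define operators on $U$ by

$$
\mathsf e_i(x)=e_ix-k_i^{-1}xk_ie_i,\qquad
\mathsf f_i(x)=[f_i,x]k_i^{-1},\qquad
\mathsf k_i(x)=k_ixk_i^{-1}. \tag{3}
$$

This is the adjoint action of $U_q(\mathfrak g_0)$ for the coproduct

$$
\Delta E_i=E_i\otimes1+K_i^{-1}\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i+1\otimes F_i.
$$

In particular, the subalgebra generated by a submodule is again a submodule. The same formulas define an action on $\mathbf U$, and $\psi$ is a module map.

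For $r>0$, relations (R3) and (R4) give

$$
\mathsf e_jH_{i,r}=-b_{ijr}X^+_{j,r},\qquad
\mathsf f_jH_{i,r}=b_{ijr}Y_{j,r},\qquad
\mathsf e_iY_{j,r}=-\mathsf f_iX^+_{j,r}=\delta_{ij}\frac{\tilde H^+_{j,r}}{q_j-q_j^{-1}}. \tag{4}
$$

For $r=1$, the last expression is $\delta_{ij}H_{j,1}$.

Let $V_0$ be the span of the $H_{j,1}$ with $j\in J$. For $a\ge0$, put

$$
V_{a+1}=\sum_{i\in I_0}\mathsf e_iV_a,\qquad V_{-a-1}=\sum_{i\in I_0}\mathsf f_iV_{-a}.
$$

Each $V_a$ is spanned by elements of degree $\delta+\mu$ with $\mu$ of height $a$. By (4) and (B), $V_1$ is spanned by the $X^+_{j,1}$, and $V_{-1}$ by the $Y_{j,1}$. Put $V=\bigoplus_{a\in\mathbb Z}V_a$.

**Lemma 1.** *$V$ is a finite-dimensional irreducible submodule of $U$, and $\psi$ is injective on $V$. There is an element $e_0\in V$ of degree $\alpha_0$ with $\psi(e_0)=E_0$.*

*Proof.* **$V$ is a finite-dimensional submodule.** By (4), $\mathsf f_jV_1\subset V_0$ and $\mathsf e_jV_{-1}\subset V_0$. The operator $[\mathsf e_i,\mathsf f_j]$ acts by a scalar on each weight vector. By induction, $\mathsf f_jV_a\subset V_{a-1}$ and $\mathsf e_jV_{-a}\subset V_{-a+1}$ for all $a\geq1$. So $V$ is a submodule.

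Relation (R6) with upper signs and $\varepsilon=1$ says that $\mathsf e_j^2X^+_{j,1}=0$. With lower signs and $\varepsilon=-1$, it says that $\mathsf f_j^2Y_{j,1}=0$. Hence $\mathsf e_j^3V_0=\mathsf f_j^3V_0=0$ for all $j\in I_0$. By (F2), $V$ is finite-dimensional.

**$V$ is irreducible and $\psi|_V$ is injective.** By (F2), a nonzero submodule $V'$ contains some $0\ne h\in V_0$. By (4) and (B), there is $j\in J$ with $\mathsf e_jh=cX^+_{j,1}$ and $c\neq0$. Applying $\mathsf f_j$ gives $H_{j,1}\in V'$. Applying $\mathsf f_l\mathsf e_l$ then gives $H_{l,1}\in V'$ for every neighbour $l\in J$ of $j$. Since $J$ is connected, $V'$ contains $V_0$, so $V'=V$.

By (R2), $\psi([H_{j,1},H_{j,-1}])\neq0$ for $j\in J$. Thus $\psi(V)\ne0$, and the submodule $V\cap\ker\psi$ is zero.

**$-\theta$ is a weight of $V$.** For $j\in J$ we have $\mathsf f_jX^+_{j,1}=-H_{j,1}\ne0$, so $\alpha_j$ is a weight. If $j$ is special, then $2\alpha_j$ is also a weight. Otherwise $\mathsf e_j$ would kill $X^+_{j,1}$, and $\mathsf e_j\mathsf f_j$ would act on it by $[2]_q$. But by (4) it acts by $b_{jj1}=[2]_q[3]_q$. By the table in §2, $-\theta$ is Weyl conjugate to one of the weights just found.

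**$\psi(V_a)\subset\mathbf U^+$ for $a\le0$.** By (F1) and (F3),

$$
Z:=\{x\in\mathbf U^+:\mathsf f_ix\in\mathbf U^+\text{ for all }i\in I_0\}=\bigcap_{i\in I_0}\ker r_i'.
$$

On $Z$, the operator $\mathsf f_i$ is a scalar multiple of $r_i$. Since $r_i$ commutes with every $r_j'$, we get $\mathsf f_iZ\subset Z$. By (2) and (4),

$$
\psi(H_{j,1})=\mathsf e_j\psi(Y_{j,1})\in\mathbf U^+,\qquad
\mathsf f_i\psi(H_{j,1})=b_{ji1}\psi(Y_{i,1})\in\mathbf U^+.
$$

So $\psi(V_0)\subset Z$, and therefore $\psi(V_a)\subset Z$ for all $a\le 0$.

A nonzero vector of weight $-\theta$ in $V$ thus maps to a nonzero element of $\mathbf U^+$ of degree $\delta-\theta=\alpha_0$. Such an element is a multiple of $E_0$. Rescaling gives $e_0$. ∎

Put $f_0=\Omega(e_0)$ and $k_0=Ck_\theta^{-1}$, where $k_\mu=\prod k_i^{m_i}$ for $\mu=\sum m_i\alpha_i\in Q_0$. Then $\psi$ sends $e_i,f_i,k_i$ to $E_i,F_i,K_i$ for all $i\in I$. We will show that these elements satisfy the relations of $\mathbf U$.

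The conjugation relations with the $k_i$ follow from the grading. For $i\in I_0$, the elements $\mathsf f_ie_0$ and $\mathsf e_i^{1-a_{i0}}e_0$ lie in $V\cap\ker\psi$. Hence

$$
[f_i,e_0]=0,\qquad \mathsf e_i^{1-a_{i0}}e_0=0\qquad(i\in I_0). \tag{5}
$$

The second equation is the Serre relation (1) for the pair $(i,0)$. Up to applying $\Omega$, it remains to prove the formula for $[e_0,f_0]$ and the Serre relations for the pairs $(0,i)$.

## 4. The commutator relation

**Lemma 2.** $[e_0,f_0]=\dfrac{k_0-k_0^{-1}}{q_0-q_0^{-1}}$.

*Proof.* Let $U_0\subset U$ be generated by $C^{\pm1}$ and the $e_i,f_i,k_i^{\pm1}$ with $i\in I_0$. It is a quotient of $U_q(\mathfrak g_0)[C^{\pm1}]$, so $\psi$ is injective on it by (F1). The two sides of the asserted identity have the same image under $\psi$. It therefore suffices to prove that $[e_0,f_0]\in U_0$.

Write $\bar y=\Omega(y)$. Let $x\in U$ and $i\in I_0$, let $y$ have weight $\nu$, and put $c=q^{(\alpha_i,\nu)}$. Then

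$$
\overline{\mathsf e_iy}=\bar yf_i-cf_i\bar y,\qquad \bar yk_i=ck_i\bar y,\qquad [x,f_i]=-(\mathsf f_ix)k_i.
$$

Expanding $[x,\overline{\mathsf e_iy}]$ by the Leibniz rule gives

$$
[\mathsf f_ix,\bar y]\,k_i=[x,\overline{\mathsf e_iy}]-[x,\bar y]f_i+cf_i[x,\bar y]. \tag{6}
$$

Let $P(a,b)$ be the statement $[V_{-a},\overline{V_{-b}}]\subset U_0$. Applying $\Omega$ shows that $P(a,b)$ is equivalent to $P(b,a)$. By (6),

$$
P(a,b)\text{ and }P(a,b-1)\ \Longrightarrow\ P(a+1,b)\qquad(a\ge0). \tag{7}
$$

We prove $P(a,a)$ and $P(a,a-1)$ by induction on $a\geq0$. The statement $P(0,0)$ follows from (R2). The statement $P(0,-1)$ follows from $[H_{i,1},X^-_{j,-1}]=-b_{ij1}Cf_j$.

Given $P(a,a)$ and $P(a,a-1)$, rule (7) gives $P(a+1,a)$, and hence $P(a,a+1)$. Applying (7) to $P(a,a+1)$ and $P(a,a)$ gives $P(a+1,a+1)$.

Taking $a$ to be the height of $\theta$, we obtain $[e_0,f_0]\in U_0$. ∎

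## 5. Generation

Let $\mathcal E\subset U$ be the subalgebra generated by the $e_i$ with $i\in I$.

**Lemma 3.** *For all $i\in I_0$ and $r>0$, the elements $X^+_{i,r}$, $H_{i,r}$ and $Y_{i,r}$ lie in $\mathcal E$.*

*Proof.* By (5), $e_0$ is a lowest weight vector of the irreducible module $V$. The operators $\mathsf e_i$ preserve $\mathcal E$, so $V\subset\mathcal E$. Let $A\subset\mathcal E$ be the subalgebra generated by $V$. It is a submodule.

Call $i\in I_0$ *good* if $X^+_{i,r}\in A$ for all $r>0$. Every $i\in J$ is good, because $X^+_{i,1},H_{i,1}\in V$ and $[H_{i,1},X^+_{i,r}]=b_{ii1}X^+_{i,r+1}$.

Suppose that $i$ is good. By (4), $A$ contains every $\tilde H^+_{i,r}$. Taking logarithms, it contains every $H_{i,r}$ with $r>0$. By (4) and (B), it then contains every $Y_{i,r}$ with $r>0$.

If $j\in I_0\setminus J$ is a neighbour of $i$, then $A$ also contains $\mathsf e_jH_{i,r}=-b_{ijr}X^+_{j,r}$. Here $b_{ijr}\ne0$ for all positive multiples $r$ of $\tilde d_j=\kappa$, so $j$ is good. Since $I_0$ is connected, every node is good. ∎

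## 6. The remaining Serre relations

Let $\mathcal N\subset U$ be the subalgebra generated by the $Y_{i,r}$ with $i\in I_0$ and $r\in\mathbb Z$.

**Lemma 4.** *Let $x\in\mathcal N$ be homogeneous of nonzero weight. If $x$ commutes with all $H_{i,r}$ with $r<0$, then $x=0$.*

*Proof.* Let $x$ have degree $d\delta-\beta$, where $\beta=\sum m_i\alpha_i\ne0$. Let $W$ be the vector space whose basis consists of the formal words in the generators $X^-_{i,r}$ having exactly $m_i$ letters with first index $i$, for each $i$. Let $\mathrm{ev}:W\to U$ be evaluation.

Moving the factors $C$ and $k_i$ to the right, write $x=x'C^dk_\beta^{-1}$ with $x'\in\mathrm{ev}(W)$. Then $x'$ also commutes with all $H_{i,r}$ with $r<0$.

Choose $j$ with $m:=m_j>0$. For $1\le a\le m$, let $z_a$ be the operator on $W$ that takes the $a$-th letter with first index $j$, say $X^-_{j,s}$, and replaces it by $X^-_{j,s-\kappa}$. The $z_a$ are invertible and commute. Put

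$$
p_t=z_1^t+\dots+z_m^t\qquad(t\in\mathbb Z\setminus\{0\}).
$$

By (B) and (R3), some linear combination of the $H_{i,-\kappa t}$ $(i\in I_0)$, multiplied by a power of $C$, is an element $h_t$ satisfying

$$
[h_t,X^-_{l,s}]=\delta_{lj}X^-_{l,s-\kappa t}\qquad\text{for all }l,s.
$$

Thus $D_t=[h_t,\,\cdot\,]$ satisfies $D_t\circ\mathrm{ev}=\mathrm{ev}\circ p_t$, and $D_tx'=0$ for $t>0$.

By Newton's identities, there is a polynomial $G$ over $\mathbb Q$, with no constant term, such that

$$
z_1\cdots z_m=G(p_1,\dots,p_m),\qquad (z_1\cdots z_m)^{-1}=G(p_{-1},\dots,p_{-m}).
$$

The product of these two operators is the identity of $W$. Therefore

$$
x'=G(D_{-1},\dots,D_{-m})\,G(D_1,\dots,D_m)\,x'=0. \qquad ∎
$$

**Lemma 5.** *For every $i\in I_0$, the elements $e_0,e_i$ satisfy the Serre relation (1) for the pair $(0,i)$.*

*Proof.* Put $m=-a_{0i}$. The case $m=0$ is covered by (5), so assume $m\ge1$.

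All relations of $\mathbf U$ other than the Serre relations have been verified. Hence (3) defines operators $\mathsf e_j,\mathsf f_j,\mathsf k_j$ for all $j\in I$, and they satisfy these same relations. If $L,R$ denote left and right multiplication by $e_0$, we must prove the vanishing of

$$
S=\mathsf e_0^{\,m+1}(e_i)=\prod_{u=0}^m\bigl(L-q_0^{m-2u}R\bigr)(e_i). \tag{8}
$$

This element is homogeneous of weight $\alpha_i-(m+1)\theta\neq0$. We check the other two hypotheses of Lemma 4.

**$S$ commutes with all $H_{l,r}$ with $r<0$.** We first recall the standard computation showing that $\mathsf f_jS=0$ for all $j\in I$.

- If $j\ne0,i$, then $\mathsf f_j$ commutes with $\mathsf e_0$ and kills $e_i$.
- If $j=0$, then $\mathsf f_0e_i=0$ and $\mathsf k_0e_i=q_0^{-m}e_i$. The $U_{q_0}(\mathfrak{sl}_2)$ commutation formula gives $\mathsf f_0\mathsf e_0^{m+1}e_i=0$.
- If $j=i$, then $\mathsf f_iS=\mathsf e_0^{m+1}\mathsf f_ie_i$, and $\mathsf f_ie_i$ is a linear combination of $1$ and $k_i^{-2}$. Both are killed by $\mathsf e_0^{m+1}$, since $\mathsf e_0(1)=0$ and $\mathsf e_0(e_0^uk_i^{-2})=(1-q_0^{2m-2u})e_0^{u+1}k_i^{-2}$.

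So $S$ commutes with every $f_j$, and hence with $\Omega(\mathcal E)$. By Lemma 3, $\Omega(\mathcal E)$ contains all $H_{l,r}$ with $r<0$.

**$S$ lies in $\mathcal N$.** For $l\in I_0$ we have $\mathsf f_lx=Y_{l,0}\,\mathsf k_l(x)-xY_{l,0}$, so $\mathsf f_l$ preserves $\mathcal N$. Since $V_{-1}\subset\mathcal N$, we get $V_a\subset\mathcal N$ for all $a<0$. In particular $e_0\in\mathcal N$, so $L$ and $R$ preserve $\mathcal N$.

The factors in (8) commute. The factor with $u=m$ sends $e_i$ to

$$
-q_0^{-m}\,\mathsf e_ie_0\in V_{1-\operatorname{ht}\theta}.
$$

If $\operatorname{ht}\theta\ge2$, this element lies in $\mathcal N$, and so does $S$.

Otherwise the type is $A_1^{(1)}$, the element lies in $V_0$, and $m=2$. The factor with $u=1$ is then $L-R=[e_0,\,\cdot\,]$. It maps $V_0$ into $\mathcal N$, because $[H_{i,1},Y_{i,s}]=-b_{ii1}Y_{i,s+1}$ implies $[V_0,\mathcal N]\subset\mathcal N$. Again $S\in\mathcal N$.

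Lemma 4 now gives $S=0$. ∎

## 7. Proof of the theorem

By (5), Lemma 2, Lemma 5 and their images under $\Omega$, the elements $e_i,f_i,k_i^{\pm1}$ $(i\in I)$ satisfy all the defining relations of $\mathbf U$. So there is a homomorphism

$$
\varphi:\mathbf U\to U,\qquad E_i\mapsto e_i,\quad F_i\mapsto f_i,\quad K_i\mapsto k_i.
$$

Checking on generators gives $\psi\varphi=\mathrm{id}$.

The image of $\varphi$ is $\Omega$-stable. It contains $k_i^{\pm1}$, $C^{\pm1}=(k_0k_\theta)^{\pm1}$ and $X^\pm_{i,0}$. By Lemma 3 it contains $X^\pm_{i,r}$ and $H_{i,r}$ for $r>0$, and hence also for $r<0$. So $\varphi$ is surjective, and $\varphi$ and $\psi$ are mutually inverse.

Finally, the isomorphism $U\to\mathbf U$ factors through the surjection $U\to U^{Dr}$. Therefore both $U\to U^{Dr}$ and $U^{Dr}\to\mathbf U$ are isomorphisms. ∎

## 8. The triangular decomposition

The triangular decomposition [Da2, Theorem 9.2] also follows without a PBW basis. As in [Da2, §5], the idea is to translate far in both directions.

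Let $\mathcal X^\pm\subset U^{Dr}$ be generated by the $X^\pm_{i,r}$. Let $\mathcal H$ be generated by $C^{\pm1}$, the $k_i^{\pm1}$ and the $H_{i,r}$.

**Corollary.** *Multiplication $\mathcal X^-\otimes\mathcal H\otimes\mathcal X^+\to U^{Dr}$ is bijective.*

*Proof.* Identify $U^{Dr}$ with $\mathbf U$. Let $\mathcal H^\pm$ be generated by the $H_{i,\pm r}$ with $r>0$. Relations (R1)–(R4) give surjectivity, and they show that $\mathcal H=\mathcal H^-\mathbf U^0\mathcal H^+$. By Lemma 3 and $\Omega$,

$$
\mathcal H^\pm\subset\mathbf U^\pm,\qquad X^\pm_{i,\pm r}\in\mathbf U^\pm,\qquad X^\pm_{i,\mp r}\in\mathbf U^0\mathbf U^\mp\qquad(r>0).
$$

Let $\tau$ be the translation automorphism of $U^{Dr}$ [Da1, §8]. It fixes $C$ and the $H_{i,r}$, and sends $k_i\mapsto C^{\tilde d_i}k_i$ and $X^\pm_{i,r}\mapsto X^\pm_{i,r\pm\tilde d_i}$. Fix finite-dimensional subspaces $M^\pm\subset\mathcal X^\pm$ and a sufficiently large integer $a$.

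Since $\tau^{-a}M^\pm\subset\mathbf U^0\mathbf U^\mp$, (F1) shows that multiplication is injective on $M^-\otimes\mathcal H^-$ and on $\mathcal H^+\otimes M^+$. Next, $\tau^a$ maps $M^-\mathcal H^-$, $\mathbf U^0$ and $\mathcal H^+M^+$ into $\mathbf U^-$, $\mathbf U^0$ and $\mathbf U^+$, respectively. By (F1) again, multiplication is injective on

$$
M^-\otimes\mathcal H^-\otimes\mathbf U^0\otimes\mathcal H^+\otimes M^+,
$$

and hence on $M^-\otimes\mathcal H\otimes M^+$. Since $M^\pm$ were arbitrary, the corollary follows. ∎
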